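\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{On connectivity and universal rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
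Take any $n$ points in general position in $\RR^d$ and any
$C\log n$-vertex-connected graph on $n$ vertices, where $C$ depends only on $d$.
We prove that almost all of the $n!$ ways of placing the graph on the points give
universally rigid frameworks. Nothing further is assumed about the graph, and the
points need not be generic, random or well spread. We also show that the order
$\log n$ is best possible for every point set.

It follows that connectivity alone typically makes the semidefinite relaxation of
the graph realization problem exact.
\end{abstract}

\maketitle

\section{Introduction}

Imagine that $n$ points in $\RR^d$ are hidden from view, and that we are told their
distances along the edges of a graph $\Gamma$. Finding points with these distances is
NP-hard in general~\cite{Saxe}. The problem becomes a semidefinite program if the
points may lie in a space of any dimension. The hidden configuration is the only
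solution of this relaxation exactly when the framework is \emph{universally
rigid}~\cite{SoYe}. One would therefore like to know which graphs can be relied on to
give universally rigid frameworks.

For weaker kinds of rigidity, connectivity is enough. Lov\'asz and Yemini~\cite{LY}
proved this for local rigidity in the plane, and Vill\'anyi~\cite{Vil} proved that
$d(d+1)$-connected graphs are generically globally rigid in $\RR^d$. For universal
rigidity, Gortler, Gotsman, Liu and Thurston~\cite{GGLT} showed that if $\Gamma$ is
$(d+1)$-connected, then every generic framework of its \emph{square} $\Gamma^2$ is
universally rigid. Their proof goes through affine rigidity, and it needs the cliques
that squaring creates.

The square cannot simply be dropped. A generic framework of a complete bipartite
graph, however large, fails to be universally rigid when a quadric strictly separates
its two sides~\cite{CG}. In the other direction, every $(d+1)$-connected graph has
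\emph{some} universally rigid framework in general position~\cite{Alf}, and every
generically globally rigid graph has a generic one~\cite{CGT}. These results leave
open which behavior is typical. We determine, up to a constant factor, the
connectivity at which universal rigidity becomes typical, and we do so for every
point set in general position.

\subsection{Summary of Results}
A set $P\subset\RR^d$ is in \emph{general position} if any $d+1$ or fewer of its
points are affinely independent. A \emph{placement} of a graph on $P$ is a bijection
from its vertices to $P$.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there are $c,C>0$ with the following property. Let $P$ be a set of
$n$ points in general position in $\RR^d$, and let $\Gamma$ be a $k$-vertex-connected
graph on $n$ vertices. Then $(\Gamma,p)$ is universally rigid for all but at most a
fraction $n^Ce^{-ck}$ of the placements $p$ of $\Gamma$ on $P$.
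\end{theorem}

So a large multiple of $\log n$ is enough connectivity. A small multiple never is.

\begin{theorem}\label{thm:sharp}
For every $d\ge1$ there is $c>0$ with the following property. For large $n$ and
$1\le k\le c\log n$, there is a $k$-vertex-connected graph $\Gamma$ on $n$ vertices
such that, for every set $P$ of $n$ points in general position in $\RR^d$, at most a
fraction $\exp(-n^{1/4})$ of the placements of $\Gamma$ on $P$ are universally rigid.
\end{theorem}

The table compares Theorem~\ref{thm:main} with the results above.

\medskip
\centerline{\small
\begin{tabular}{lll}
\toprule
Connectivity of $\Gamma$ & Configurations & Conclusion\\ \midrule
$d+1$ & all generic ones & $\Gamma^2$ is universally rigid \cite{GGLT}\\
$d+1$ & some in general position & $\Gamma$ is universally rigid \cite{Alf}\\
$d(d+1)$ & all generic ones & $\Gamma$ is globally rigid \cite{Vil}\\
$C\log n$ & almost all placements on any $P$ & $\Gamma$ is universally rigid
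(Theorem~\ref{thm:main})\\ \bottomrule
\end{tabular}}
\medskip

The published recovery theorems closest to Theorem~\ref{thm:main} concern special
graphs. They treat random geometric graphs~\cite{JM}, uniformly random measurements
of incoherent data~\cite{CR,TL}, spectral expanders with incoherent data~\cite{BJ},
and random graphs on an arbitrary subset of the line~\cite{BT,GIMPS}. The graph in
Theorem~\ref{thm:main} may have no short cycles, a tiny spectral gap and very unequal
degrees. The points may cluster at many scales, or all lie on a quadric.

The proof adds to $\Gamma$, one at a time, edges whose lengths are already
determined. Section~\ref{sec:coords} chooses coordinates in which every point set is
well conditioned. Sections~\ref{sec:spread} and~\ref{sec:noise} give a combinatorial
tool and a probabilistic tool. Sections~\ref{sec:dense} and~\ref{sec:cliques} use them
to create large cliques and to merge cliques. Section~\ref{sec:conn} shows that one of
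these steps is always available, and then proves Theorem~\ref{thm:sharp}.

\section{Frameworks in homogeneous coordinates}\label{sec:coords}

\begin{definition}
A \emph{framework} $(\Gamma,p)$ is a graph with a map $p$ from its vertices to
$\RR^d$. A map $q$ to a Euclidean space of any dimension is \emph{equivalent} to $p$
if it gives each edge the same length. A vertex set is \emph{forced} if every
equivalent $q$ preserves all distances within it. The framework is \emph{universally
rigid} if the whole vertex set is forced.
\end{definition}

Put $r=d+1$. We use the following standard fact, called \emph{trilateration}, for $p$
in general position. If $q$ preserves the distances within a set $U$ of at least $r$
vertices, then $q=\phi\circ p$ on $U$ for a unique isometric embedding $\phi$ of
$\RR^d$. If $q$ is equivalent to $p$, the same equation holds at every vertex with
$r$ neighbors in $U$.

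Fix $P$ and a set $V$ of $n$ vertices, and let $p\colon V\to P$ be a uniformly random
bijection. The letters $c,C,\eps$ denote positive constants depending only on $d$,
and $c,C$ may change from line to line. An event is \emph{likely} if it fails with
probability at most $n^Ce^{-ck}$. This notion is unaffected by intersecting $n^C$
events or by replacing $k$ with $ck$. Once some variables have been exposed, it
refers to conditional probability. Theorem~\ref{thm:main} is vacuous for bounded $k$,
so in proving it we take $k$, and hence $n$, larger than any given constant.

\subsection{Normalizing the points}
Homogeneous coordinates may be rescaled separately at each point. We use this freedom
to control all quadratic functions at once.

\begin{lemma}\label{lem:normal}
There are an invertible $r\times r$ matrix $T$ and numbers $s_x\ge0$, for $x\in P$,
such that the vectors $u_x=s_xT(1,x)$ satisfy $\frac1n\sum_xu_xu_x^t=I$ and
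\[
\max_{x\in P}|Q(x)|\le r\|Q\|\qquad(Q\in\cQ).
\]
Here $\cQ$ is the space of functions $Q_H(x)=u_x^tHu_x$ on $P$, with $H$ symmetric,
and $\|Q\|^2=\frac1n\sum_xQ(x)^2$. Moreover $|u_x|^2\le r^3$.
\end{lemma}

The proof is in Appendix~\ref{app:iso}. Some of the $s_x$ may be zero. For a vertex
$v$ we write $u_v$ and $s_v$ for $u_{p(v)}$ and $s_{p(v)}$.

\begin{definition}
Let $\delta=1/(12r)$, and let $\bar Q$ be the mean of $Q$ over $P$. A probability law
$\mu$ on $P$ is \emph{good} if $|\EE_\mu Q-\bar Q|\le\delta\|Q\|$ and
$\EE_\mu Q^2\ge\frac12\|Q\|^2$ for all $Q\in\cQ$.
\end{definition}

\begin{lemma}\label{lem:reweight}
Let $\mu$ be good, and let $\mu'$ be a law on $P$ with
$|\EE_{\mu'}Q-\bar Q|\le2\delta\|Q\|$ for all $Q\in\cQ$. There is a function
$\rho\colon P\to[\frac12,\frac32]$ with $\EE_\mu\,\rho uu^t=\EE_{\mu'}uu^t$. In
particular, $\EE_\mu uu^t\succeq\frac23I$ and $\EE_{\mu'}uu^t\succeq\frac13I$.
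\end{lemma}

\begin{proof}
Choose $Q_0\in\cQ$ with $\EE_\mu Q_0Q=\EE_{\mu'}Q-\EE_\mu Q$ for all $Q\in\cQ$. Taking
$Q=Q_0$ gives $\|Q_0\|\le6\delta$, so $\rho=1+Q_0$ works. The case of uniform $\mu'$
gives the first inequality, and the second follows from the first.
\end{proof}

\begin{lemma}\label{lem:cells}
There is a constant $h$ and a partition of $P$ into parts of size at most $h$, such
that the uniform law on any part, or on any part with one point removed, is good.
\end{lemma}

\begin{proof}
Let $(Q_i)$ be an orthonormal basis of $\cQ$. Give $x\in P$ the vector with
coordinates $Q_i(x)-\bar Q_i$ and $Q_i(x)Q_j(x)-\delta_{ij}$. These vectors have
bounded length and dimension, and they sum to zero. The Steinitz lemma~\cite{GS} says
that vectors of norm at most $1$ in $\RR^D$ with sum zero can be ordered so that all
partial sums have norm at most $D$. Order $P$ in this way and cut it into runs of
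length between $h/2$ and $h$. The mean vector of a run, with or without one point, has
length at most $C/h$. Now take $h$ large.
\end{proof}

The preimages of these parts under $p$ are the \emph{cells} of $V$. \emph{We condition
on the cells throughout the proof of Theorem~\ref{thm:main}.} The restrictions of $p$
to the cells are then independent uniform bijections.

Call two disjoint sets $A,B\subset V$ \emph{separated} if each meets every cell at
most once. In that case the positions of $A$ are independent with good laws. Given
these, the positions of $B$ are also independent with good laws. To produce separated
sets, we choose a first and a second \emph{representative} of every cell, uniformly
and independently. For any vertices $a,b$, the probability that $a$ is a first
representative and $b$ is a second one is at least $h^{-2}$.

\subsection{Frames}
Let $q$ be equivalent to $p$. Put
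\[
\hat u_v=T(1,p(v)),\qquad
\hat Z_v=\tfrac12T^{-t}\bigl(|p(v)|^2-|q(v)|^2,\,-p(v)\bigr),\qquad \hat Y_v=q(v).
\]
Then
\[
\hat X_{vw}:=\hat u_v\cdot\hat Z_w+\hat Z_v\cdot\hat u_w+\hat Y_v\cdot\hat Y_w
=\tfrac12\bigl(|p(v)-p(w)|^2-|q(v)-q(w)|^2\bigr)
\]
vanishes when $v=w$ and when $vw$ is an edge. Put
$(u_v,Z_v,Y_v)=s_v(\hat u_v,\hat Z_v,\hat Y_v)$ and $X_{vw}=s_vs_w\hat X_{vw}$.

\begin{definition}
A \emph{frame} is a pair $(R,F)$ of linear maps on $\RR^r$, with values in $\RR^r$ and
in the target of $q$ respectively. Its \emph{strain} is $\Theta=R+R^t+F^tF$. The
\emph{residuals} of a vertex $v$ in the frame are
\[
y_v=Y_v-Fu_v,\qquad \zeta_v=Z_v-Ru_v+F^ty_v.
\]
\end{definition}

Substitution shows that, in any frame,
\begin{equation}\label{eq:X}
X_{vw}=u_v^t\Theta u_w+u_v\cdot\zeta_w+\zeta_v\cdot u_w+y_v\cdot y_w.
\end{equation}
The same holds with hats. The frame $(-\frac12F^tF,F)$ has no strain, so replacing
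$(\hat Z,\hat Y)$ and $(Z,Y)$ by their residuals in it changes neither $\hat X$ nor
$X$. This \emph{change of gauge} lets us subtract any linear function of $u$ from $Y$.

\begin{lemma}\label{lem:clique}
In any gauge, a clique with at least $r$ vertices has a unique frame with
$\hat Z_v=R\hat u_v$ and $\hat Y_v=F\hat u_v$ at all its vertices. This frame has no
strain. If two such cliques have the same frame, then $q$ preserves all distances in
their union.
\end{lemma}

\begin{proof}
The $\hat u_v$ of the clique span $\RR^r$. If $\sum\lambda_v\hat u_v=0$ is a relation
among them, then $0=\lambda^t\hat X\lambda=|\sum\lambda_v\hat Y_v|^2$. Hence
$0=\sum_v\lambda_v\hat X_{vw}=\hat u_w\cdot\sum\lambda_v\hat Z_v$ for each $w$ in the
clique. So $\hat Y$ and $\hat Z$ are linear functions of $\hat u$ there. The other
claims follow from~\eqref{eq:X} with hats.
\end{proof}

\section{Spreading a hypergraph}\label{sec:spread}

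In this section we find, inside any dense hypergraph, a weighted structure that is well
connected and in which no hyperedge has much influence. The subset is chosen as in
the theory of sublinear expanders~\cite{KS}; see also~\cite{AALO}. The weights come
from a fixed point argument, which handles hyperedges of very different sizes with
the loss of only a constant factor.

Fix positive integers $m$ and $K$. Put $\omega(x)=\min\{1,(m/x)^{1/4}\}$, with
$\omega(0)=1$, and $\psi(x)=x\omega(x)$. All constants in this section are absolute.

\begin{proposition}\label{prop:spread}
Let $(h_a)_{a\in A}$ be subsets of a nonempty finite set $\cN$ of \emph{nodes}.
Suppose that each node lies in at most $K$ of them, and that
\begin{equation}\label{eq:dense}
\sum_a\bigl(|h_a|-\psi(|h_a|)\bigr)\ge K|\cN|/16.
\end{equation}
Then there are a set $S\subset\cN$ with $|S|>m$ and at most $|A||S|$ \emph{pieces}
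with the following properties. A piece $i$ has a label $a(i)\in A$, a weight $t_i>0$
and a probability vector $\pi_i$ on $h_{a(i)}\cap S$. For $f\colon S\to\RR$ put
\[
\cE_a(f)=\sum_{i:\,a(i)=a}t_i\Var_{\pi_i}(f),\qquad\cE=\sum_a\cE_a.
\]
Fix any $m$ nodes of $S$, and call $f$ \emph{centered} if it sums to zero on them.
\begin{enumerate}
\item For all $i,a,\nu$, we have $\pi_i(\nu)\le40/m$ and
$\sum_{i:\,a(i)=a}t_i\pi_i(\nu)\le1$.
\item For all $a$, we have $\cE_a\le(C/K)\cE$.
\item If $f$ is centered, $U\subset S$ and $|U|\le m$, then
$\sum_{\nu\in U}f_\nu^2\le(C/K)\cE(f)$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:dense}
Suppose that $\ell=\sum_a|h_a|$ is at least $K|\cN|/2$. Then \eqref{eq:dense} holds if
$m=1$ and all $|h_a|\ge2$, because $1-2^{-1/4}>1/8$. It also holds if
$\ell\ge16m|A|$, because then
$\sum\psi(|h_a|)\le(m|A|)^{1/4}\ell^{3/4}\le\ell/2$ by concavity.
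\end{remark}

The proof takes three lemmas, all under the hypotheses of the proposition.

\begin{lemma}\label{lem:cut}
There is $S\subset\cN$ with $|S|>m$ such that, for $U\subset S$ with $|U|\le|S|/2$,
\[
\sum_{a:\,|h_a\cap S|>m}\psi\bigl(\min\{|h_a\cap U|,|h_a\cap(S\setminus U)|\}\bigr)
\ge cK\psi(|U|).
\]
\end{lemma}

\begin{proof}
Put $\theta=1/32$ and $\Phi(S)=\sum_a(|h_a\cap S|-\psi(|h_a\cap S|))$. Choose a
nonempty $S$ maximizing $\Phi(S)/|S|+\theta K\omega(|S|)$. The maximum is at least
$2\theta K$, so $\theta K|S|\le\Phi(S)\le K|S|(1-\omega(|S|))$. Thus
$\omega(|S|)\le1-\theta$, and $|S|>m$. Comparing $S$ with $U$ and $S\setminus U$ gives
\begin{align*}
\Phi(S)-\Phi(U)-\Phi(S\setminus U)
&\ge\theta K\bigl(\psi(|U|)+\psi(|S\setminus U|)-\psi(|S|)\bigr)\\
&\ge\theta K|U|\bigl(\omega(|U|)-\omega(|S|)\bigr).
\end{align*}
The last difference is at least $\theta$ if $|U|\le m$, and at least
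$(1-2^{-1/4})\omega(|U|)$ otherwise. A set $h_a$ with $x$ nodes in $U$ and $x'$ in
$S\setminus U$ contributes $\psi(x)+\psi(x')-\psi(x+x')$ to the left side. This is at
most $\psi(\min\{x,x'\})$, and it is zero if $x+x'\le m$.
\end{proof}

Replace each $h_a$ by $h_a\cap S$, and discard those with at most $m$ nodes. For a
function $f$ on a finite set, let $f_1^*\ge f_2^*\ge\cdots$ list the values of $|f|$,
and put $N(f)^2=\sum_i\omega(i)^2(f_i^*)^2$. This defines a norm, since it is a
maximum of weighted Euclidean norms over all orderings. For $U\subset S$ put
\[
[f]_U=\min_{z\in\RR}N\bigl((f-z)|_U\bigr).
\]
This seminorm increases with $U$, and $[f]_U^2\le\sum_Uf^2$. The indicator of a node
$\nu\in U$ has $[1_\nu]_U\ge\frac12$ when $|U|\ge2$.

\begin{lemma}\label{lem:sobolev}
There is $c_0\in(0,1]$ such that $\sum_a[f]_{h_a}^2\ge c_0K[f]_S^2$ for all $f$.
\end{lemma}

\begin{proof}
We may assume that $0$ is a median of $f$. For $t>0$ let $U_t=\{f>t\}$. Let $I_j$ be
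the set of $t>0$ with $2^j\le|U_t|<2^{j+1}$, and let $l_j$ be its length. For $i\ge1$,
let $l_{aij}$ be the length of the set of $t\in I_j$ for which $h_a$ has at least $i$
nodes both inside and outside $U_t$. For fixed $j$, at most $2^{j+1}K$ of the $l_{aij}$
are nonzero. Integrate Lemma~\ref{lem:cut} over $I_j$ and use
$\psi(x)\le\sum_{i=1}^x\omega(i)$. This gives
\[
cK2^j\omega(2^j)\,l_j\le\sum_{a,i}\omega(i)l_{aij}
\le(2^{j+1}K)^{1/2}\Bigl(\sum_{a,i}\omega(i)^2l_{aij}^2\Bigr)^{1/2}.
\]
Let $z\in\RR$. If $t$ is counted in $l_{aij}$, then $|f-z|\ge|t-z|$ on at least $i$
nodes of $h_a$. Hence $\sum_jl_{aij}\le2((f-z)|_{h_a})_i^*$. With
$\kappa_j=2^j\omega(2^j)^2$, we obtain
\[
K\sum_j\kappa_jl_j^2\le C\sum_a[f]_{h_a}^2.
\]
On the other hand, $\kappa_{j+1}\ge\sqrt2\,\kappa_j$, so Young's convolution inequality
gives
\[
N(f_+)^2\le\sum_j\kappa_j\Bigl(\sum_{j'\ge j}l_{j'}\Bigr)^2\le C\sum_j\kappa_jl_j^2.
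\]
The negative part of $f$ is treated in the same way.
\end{proof}

A \emph{Laplacian} is a quadratic form $\sum w_{\nu\nu'}(f_\nu-f_{\nu'})^2$, summed
over pairs of nodes, with nonnegative weights.

\begin{lemma}\label{lem:fixed}
There are Laplacians $D_a$ on $h_a$, with weights at most $5/m$, such that
\[
\tfrac12[f]_{h_a}^2\le D_a(f)\le\sum_{\nu\in h_a}f_\nu^2
\qquad\text{and}\qquad D_a\le\frac CK\sum_{a'}D_{a'}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of Laplacians $D$ on $S$ with weights at most $5K/m$ and
with $D(f)\ge\frac12c_0K[f]_S^2$ for all $f$. It is compact and convex. By
Lemma~\ref{lem:sobolev} it contains $\sum_a|h_a|\Var_{h_a}$, where the variances are
for uniform laws. Put $\lambda=480/c_0^2$, and for $D\in\mathcal D$ define
\[
D_a(f)=\min_{g\colon S\to\RR}\Bigl(\sum_{\nu\in h_a}(f_\nu-g_\nu)^2+\frac\lambda KD(g)\Bigr).
\]
Taking $g=0$ and $g=f$ gives $D_a(f)\le\sum_{h_a}f^2$ and $D_a\le(\lambda/K)D$. Also
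$D_a(f)\ge\min_g([f-g]_{h_a}^2+[g]_{h_a}^2)\ge\frac12[f]_{h_a}^2$.

Let $I_a$ be the coordinate projection onto $h_a$, and put $H=I_a+(\lambda/K)D$. Then
$D_a=I_a-I_aH^{-1}I_a$. The matrix $H$ is positive definite with nonpositive
off-diagonal entries, so $H^{-1}$ is entrywise nonnegative. Since $D_a$ vanishes on
constants, it is a Laplacian, and its weights are off-diagonal entries of $H^{-1}$.

To bound them, write $H=\Delta-W$, where $\Delta$ is the diagonal part. The diagonal
entries are at least $\lambda c_0/8$, and the entries of $W$ are at most
$5\lambda/m$. We have
\[
H^{-1}=\Delta^{-1}+\Delta^{-1}W\Delta^{-1}+\Delta^{-1}WH^{-1}W\Delta^{-1}.
\]
The second term has entries at most $320/(c_0^2\lambda m)$. For the third, let $v$ be a
row of $\Delta^{-1}W$. Its entries lie in $[0,40/(c_0m)]$ and have sum at most $1$.
Given $g$, choose $z$ with $N(g-z)=[g]_S$. Summing over $m$ nodes of $h_a$ shows that
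$mz^2\le2\sum_{h_a}g^2+2[g]_S^2\le2H(g)$. Therefore
\[
(v\cdot g)^2\le2z^2+2\sum_\nu v_\nu(g_\nu-z)^2
\le\frac4mH(g)+\frac{80}{c_0m}[g]_S^2
\le\Bigl(4+\frac{160}{c_0^2\lambda}\Bigr)\frac{H(g)}m.
\]
This bounds $v^tH^{-1}v$, and so by Cauchy--Schwarz every entry of the third term, by
$(4+160/(c_0^2\lambda))/m$. Thus the weights of $D_a$ are at most $5/m$.

By Lemma~\ref{lem:sobolev}, the continuous map $D\mapsto\sum_aD_a$ sends $\mathcal D$
to itself. Brouwer's theorem gives a fixed point, which has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Fix $a$. The degrees $\delta_\nu=D_a(1_\nu)$, for $\nu\in h_a$, lie in $[\frac18,1]$.
So the transition matrix $M$ of the random walk of $D_a$ has entries at most $40/m$,
and so does $M'=(M+M^2)/2$. For each $\nu\in h_a$, make a piece with label $a$, weight
$\delta_\nu$ and probability vector $M'(\nu,\cdot)$. The measure $(\delta_\nu)$ is
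stationary, which gives~(1).

In the inner product weighted by $(\delta_\nu)$, the forms $D_a$ and $\cE_a$ are given
by $I-M$ and $I-M'^2$. For $x\in[-1,1]$, the number $1-(x+x^2)^2/4$ lies between
$(1-x)/3$ and $3(1-x)$. Thus $D_a/3\le\cE_a\le3D_a$. This gives~(2), and also
$\cE(f)\ge cK[f]_S^2$. Finally let $f$ be centered and $N(f-z)=[f]_S$. Then
$mz^2\le[f]_S^2$, so $\sum_Uf^2\le4[f]_S^2$ for $|U|\le m$. This gives~(3).
\end{proof}

\section{Absorbing random errors}\label{sec:noise}

In the next two sections we add up edge equations to get a positive quantity plus a
random error. Here we bound that error. From now on $K$ is an integer with $K\ge ck$.

\begin{definition}
A \emph{network} is a bipartite multigraph of size at most $n^C$ whose vertices are
\emph{nodes} $\nu$ and \emph{joints} $i$. Each edge $e$ has a weight $w_e>0$, and each
joint has a vector $u_i\in\RR^r$ with $|u_i|\le C$. In a formula involving $e$, the
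letters $\nu,i$ denote its ends. A \emph{field} assigns a vector of $\RR^r$ to each
edge. Fields and scalar functions on the edges have the inner product
$\ip\xi\zeta=\sum w_e\xi_e\cdot\zeta_e$, with norm $|\cdot|$, and we put
$\|\zeta\|_1=\sum w_e|\zeta_e|$. Let $\cT$ be the space of fields of the form
$\tau_e=z_i-R_\nu u_i$, for arbitrary vectors $z_i$ and matrices $R_\nu$.
\end{definition}

Suppose also that $\cV$ is a Euclidean space of dimension at most $n^C$, with linear
maps $f_\nu,f_i\colon\cV\to\RR^r$ for all nodes and joints. For $x\in\cV$ define the
field
\[
\alpha(x)_e=\bigl(u_i\cdot f_i(x)\bigr)f_\nu(x).
\]

\begin{lemma}\label{lem:noise}
Let $s\ge1$, let $\Pi$ be an orthogonal projection on fields, and put $\cT_0=\Pi\cT$.
Let $L=L\Pi$ be a fixed linear map from fields to scalar functions on the edges, and
let $\xi=\Pi\xi$ be a random field. Assume the following.
\begin{enumerate}
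\item[(a)] All $|f_\nu(x)|^2$ and $|f_i(x)|^2$ are at most $C|x|^2/(sK)$, and
$\sum_ew_e|f_\nu(x)-f_i(x)|^2\le C|x|^2$.
\item[(b)] The operator norm of $L$ is at most $C$, and $|L\tau|\ge c|\tau|$ on $\cT_0$.
\item[(c)] We have $\EE\xi=0$ and $|\xi_e|\le C$. The field $\xi$ is a function of
independent variables, of which the $j$th affects only a set $E_j$ of edges of total
weight at most $Cs$. Each edge lies in at most $C$ of the $E_j$.
\item[(d)] For each edge $e$ there is $\tau^e\in\cT_0$ such that, for all
$\tau\in\cT_0$,
\[
\sum_j\Bigl(\sum_{e'\in E_j}w_{e'}|\tau^e_{e'}|\Bigr)^2\le\frac CK,\qquad
\bigl|(L\tau)_e-\ip{L\tau^e}{L\tau}\bigr|\le\frac{C|\tau|}{\sqrt{sK}}.
\]
\end{enumerate}
Then, for any constant $\eps>0$, it is likely that every field
$\vartheta\in\cT+\sum_l\alpha(x^l)$, for any finite list of $x^l\in\cV$, satisfies
\[
|\ip\xi\vartheta|\le\eps\Bigl(\sum_l|x^l|^2+\|L\vartheta\|_1\Bigr).
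\]
\end{lemma}

The least squares correction below is familiar from matrix completion~\cite{CR}. The
variance estimate adapts an idea of Jambulapati, Sachdeva, Sidford, Tian and
Zhao~\cite{JSSTZ} from the sparsification of Eulerian graphs.

\begin{proof}
For a field $\varphi$, let $\tau(\varphi)\in\cT_0$ solve
$\ip{L\tau(\varphi)}{L\tau}=\ip\varphi\tau$ for all $\tau\in\cT_0$. Put
$\Lambda\varphi=\Pi\varphi-L^*L\tau(\varphi)$. By (b), $\Lambda$ has norm at most $C$.
Its values lie in the range of $\Pi$ and are orthogonal to $\cT_0$, hence to $\cT$.
With $\sigma=L\tau(\xi)$, we have
\begin{equation}\label{eq:split}
\ip\xi\vartheta=\ip\sigma{L\vartheta}+\sum_l\ip{\Lambda\xi}{\alpha(x^l)}.
\end{equation}

Let $\tilde\tau^e\in\cT_0$ solve $\ip{L\tilde\tau^e}{L\tau}=(L\tau)_e$ on $\cT_0$, so
that $\sigma_e=\ip\xi{\tilde\tau^e}$. By (b) and (d),
$|\tilde\tau^e-\tau^e|^2\le C/(sK)$. By (c) and Cauchy--Schwarz, $\tilde\tau^e$ then
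also satisfies the first inequality in (d). The bounded differences inequality
(Lemma~\ref{lem:tropp}) makes it likely that $|\sigma_e|\le\eps$ for all $e$.

For the second term of \eqref{eq:split}, consider the bilinear form
\[
B_\varphi(x,x')=\sum_ew_e\bigl((\Lambda\varphi)_e\cdot f_\nu(x)\bigr)\bigl(u_i\cdot f_i(x')\bigr).
\]
Since $\Lambda\varphi\perp\cT$, the sum is unchanged if we replace $f_i(x')$ by
$f_i(x')-f_\nu(x')$. It is also unchanged if instead we replace $f_\nu(x)$ by
$f_\nu(x)-f_i(x)$. Let $\varphi$ run over an orthonormal basis of fields, each
supported on one edge, and let $x$ run over an orthonormal basis of $\cV$. The first
replacement and (a) give
\[
\sum_x\sum_\varphi B_\varphi(x,x')^2
\le C\sum_ew_e|f_i(x')-f_\nu(x')|^2\sum_x|f_\nu(x)|^2\le\frac{C|x'|^2}{sK},
\]
because $f_\nu$ has rank at most $r$. The second replacement gives the same bound with
the arguments exchanged. Thus the symmetric matrices
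$\tilde B_\varphi=\left(\begin{smallmatrix}0&B_\varphi\\B_\varphi^t&0\end{smallmatrix}\right)$
satisfy $\|\sum_\varphi\tilde B_\varphi^2\|\le C/(sK)$.

Changing the $j$th variable changes $\tilde B_\xi$ by $\sum z_\varphi\tilde B_\varphi$,
summed over the basis fields on $E_j$, where $\sum z_\varphi^2\le Cs$. By
Cauchy--Schwarz, the square of this change is at most $Cs\sum\tilde B_\varphi^2$, over
the same fields. The sum of these bounds over $j$ has norm at most $C/K$. By
Lemma~\ref{lem:tropp} it is likely that $\|B_\xi\|\le\eps$. Finally,
$\ip{\Lambda\xi}{\alpha(x)}=B_\xi(x,x)$.
\end{proof}

The fields $\vartheta$ arise as follows. Each joint $i$ stands for a vertex $a(i)$, with
$u_i=u_{a(i)}$. Each node has a frame $(R_\nu,F_\nu)$, and each joint has a matrix
$F_i$. The $l$th rows of $F_\nu$ and $F_i$ are $f_\nu(x^l)$ and $f_i(x^l)$. Let
$y_e,\zeta_e$ be the residuals of $a(i)$ in the frame of $\nu$, and put
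\[
y_i^0=Y_{a(i)}-F_iu_i,\qquad\beta_e=(F_\nu-F_i)^ty_i^0.
\]
Then
$\zeta_e-\beta_e=(Z_{a(i)}+F_i^ty_i^0)-(R_\nu+F_\nu^tF_\nu)u_i+F_\nu^tF_iu_i$, so
\begin{equation}\label{eq:class}
\zeta-\beta\in\cT+\sum_l\alpha(x^l).
\end{equation}

In our applications $L$ and $\xi$ depend on the same variables. As in~\cite{Gross}, we
regain independence by splitting the sample. Two halves suffice: the error from each
half is absorbed by the equations from the other.

\section{Dense graphs}\label{sec:dense}

In this section we prove that many edges are enough to force a large set.

\begin{proposition}\label{prop:dense}
Let $\Gamma$ be a graph on a subset of $V$, with average degree at least $k$. There is
a set of at least $ck$ vertices, containing both ends of some edge, that is likely to
be forced in $(\Gamma,p)$.
\end{proposition}

The strategy is to pass to a bipartite subgraph and expose one side first. At each
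vertex of the other side we fit a frame to its neighbors. We then show that all
residuals vanish.

\begin{proof}
\emph{The network.} Take a bipartite subgraph with at least half of the edges. Keep
the first representatives on one side and the second representatives on the other.
For some choice of representatives, a fraction $h^{-2}$ of the edges survives. Pass to
a subgraph of minimum degree at least $K\ge ck$, with sides $A,B$ named so that
$|A|\le|B|$. Keep exactly $K$ edges at each $b\in B$. The sides are separated.

By Remark~\ref{rem:dense}, Proposition~\ref{prop:spread} applies to the neighborhoods
$h_a\subset B$ with $m=\lfloor K/16\rfloor$. Our nodes are the vertices $b\in S$, and
our joints are the pieces. There is an edge $ib$ of weight $w_{ib}=t_i\pi_i(b)$
whenever this is positive. Put $w_b=\sum_iw_{ib}$. Properties (1) and (3) give
$K\ge w_b\ge\cE(1_b)\ge cK$, and each label contributes at most $1$ to $w_b$. We will
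show that $S$, together with the labels of the pieces, is likely to be forced.

\emph{Exposing $A$.} For $f\colon S\to\RR^r$ put $f_i=\sum_b\pi_i(b)f_b$. Summing $\cE$
over coordinates, we have $\cE(f)=\sum w_{ib}|f_b-f_i|^2$. By property (2) and
Lemmas~\ref{lem:reweight} and~\ref{lem:forms}, it is likely that
\begin{equation}\label{eq:korn}
\sum w_{ib}\bigl((f_b-f_i)\cdot u_i\bigr)^2\ge\tfrac12\cE(f)\qquad\text{for all }f.
\end{equation}
Let $\mu_b$ be the law of $p(a(i))$ when $i$ is chosen with probability $w_{ib}/w_b$.
By Lemmas~\ref{lem:tropp} and~\ref{lem:forms}, it is also likely that
\begin{equation}\label{eq:local}
|\EE_{\mu_b}Q-\bar Q|\le2\delta\|Q\|,\qquad\EE_{\mu_b}Q^2\ge\tfrac14\|Q\|^2
\qquad(b\in S,\ Q\in\cQ).
\end{equation}
Fix positions of $A$ with these properties. Then
$\Sigma_b:=\EE_{\mu_b}uu^t\succeq\frac13I$.

\emph{The space $\cV$.} For a real function $x$ on the joints, let $f_b(x)$ be the
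vector $f$ minimizing $\sum_iw_{ib}(x_i-f\cdot u_i)^2$. Put
$x_{ib}=x_i-f_b(x)\cdot u_i$ and $x_i^0=x_i-f_i(x)\cdot u_i$. Let $\cV$ consist of the
$x$ for which $f(x)$ is centered. Every $x$ is an element of $\cV$ plus a linear
function of $u_i$. On $\cV$ put
\[
|x|^2=\sum w_{ib}x_{ib}^2=\sum_it_i(x_i^0)^2+\sum w_{ib}\bigl((f_b-f_i)\cdot u_i\bigr)^2.
\]
By \eqref{eq:korn}, $\cE(f(x))\le2|x|^2$. Properties (1) and (3) now give the first of
the bounds
\begin{equation}\label{eq:small}
|f_i|^2\le\frac{C|x|^2}{K^2},\qquad\sum_iw_{ib}x_i^2\le\frac{C|x|^2}K,\qquad
|f_b|^2\le\frac{C|x|^2}{K^2}.
\end{equation}
The second follows from $x_i=x_i^0+f_i\cdot u_i$ and $w_{ib}\le Ct_i/K$. The third
follows from the second and $w_b\Sigma_b\succeq cKI$. So $|\cdot|$ is a norm on $\cV$,
and hypothesis (a) of Lemma~\ref{lem:noise} holds with $s=K$. Moreover the forms
\[
G_b(x)=\sum_iw_{ib}\bigl((x_i^0)^2+|f_b-f_i|^2\bigr)
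\]
satisfy $G_b(x)\le C|x|^2/K$ and $\sum_bG_b(x)\le C|x|^2$.

\emph{The maps $\Pi$ and $L$.} On the edges at each $b$, let $\Pi$ subtract from a
field $\zeta$ its least squares fit by a linear function of $u_i$. The fitted value at
$ib$ is $\sum_{i'}(w_{i'b}/w_b)(u_i^t\Sigma_b^{-1}u_{i'})\zeta_{i'b}$. So $\Pi$ is
bounded by $C$ in both the maximum norm and $\|\cdot\|_1$. Each coordinate of a field
$\tau\in\cT_0$ has the form $(x_{ib})$ with $x\in\cV$. By \eqref{eq:small},
\begin{equation}\label{eq:tau}
\tau_{ib}=z_i-R_bu_i\ \text{ with }\ \|R_b\|\le C|\tau|/K,\qquad
\sum_iw_{ib}|\tau_{ib}|^2\le C|\tau|^2/K.
\end{equation}

Define $(L\zeta)_{ib}=u_b\cdot(\Pi\zeta)_{ib}$. Give each $b\in S$ an independent
uniform color in $\{1,2\}$. Let $L^\kappa$ agree with $L$ at nodes of color $\kappa$
and vanish elsewhere. By \eqref{eq:tau}, property (1) and Lemma~\ref{lem:forms}, it is
likely that, for all $\kappa$, $i$ and $\tau\in\cT_0$,
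\begin{equation}\label{eq:coercive}
|L^\kappa\tau|\ge c|\tau|,\qquad
\Sigma_i^\kappa:=\sum_{b\text{ of color }\kappa}\pi_i(b)u_bu_b^t\succeq cI.
\end{equation}
This gives (b) for $L^\kappa$.

We check (d), taking the sets $E_j$ to be the stars of the nodes. Let $e=ib$. If $b$
does not have color $\kappa$, take $\tau^e=0$. Otherwise put
$z=(t_i\Sigma_i^\kappa)^{-1}u_b$. Let $\tau^e$ be the image under $\Pi$ of the field
that is $z$ on the edges at $i$ and zero elsewhere. Its $\|\cdot\|_1$ norm on the star
of $b'$ is at most $C\pi_i(b')$, and $\sum_{b'}\pi_i(b')^2\le C/K$. For $\tau$ as in
\eqref{eq:tau}, both $(L^\kappa\tau)_e$ and
\[
\ip{L^\kappa\tau^e}{L^\kappa\tau}
=\sum_{b'\text{ of color }\kappa}w_{ib'}(u_{b'}\cdot z)(u_{b'}\cdot\tau_{ib'})
\]
are within $C|\tau|/K$ of $u_b\cdot z_i$. So (d) holds.

\emph{The random field.} By \eqref{eq:local} and Lemma~\ref{lem:reweight}, there is
$\rho_b\in[\frac12,\frac32]$, a function of $p(b)$, with
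$\EE\,\rho_bu_bu_b^t=\Sigma_b$. Let $Q_b\in\cQ$ solve
\[
\EE_{\mu_b}Q_bQ=\rho_bQ(p(b))-\EE_{\mu_b}Q\qquad(Q\in\cQ),
\]
and put $\eta_{ib}=Q_b(p(a(i)))$. The right side has mean zero over $p(b)$, so
$\EE\eta_{ib}=0$. By \eqref{eq:local} and Lemma~\ref{lem:normal}, $|\eta_{ib}|\le C$.
In matrix form,
\begin{equation}\label{eq:eta}
w_b(\rho_bu_bu_b^t-\Sigma_b)=\sum_iw_{ib}\eta_{ib}u_iu_i^t.
\end{equation}
Let $\xi$ be the image under $\Pi$ of the field $(-2\eta_{ib}u_i)$. Condition on the
colors and on the positions of the nodes of color $\kappa$. These determine $L^\kappa$
and $\Sigma_i^\kappa$, and the part of $\xi$ at nodes of the other color satisfies (c).
Apply Lemma~\ref{lem:noise} for both $\kappa$, with $\eps/2$, and add. Its conclusion
is then likely to hold for $\xi$ and $L$.

Next, the quadratic form
\[
G(x)=\sum w_{ib}\bigl(x_i^0\,\xi_{ib}\cdot(f_b-f_i)-\eta_{ib}x_{ib}^2\bigr)
\]
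has mean zero, and changing $p(b)$ changes it by at most $CG_b(x)$. By
Lemma~\ref{lem:forms}, it is likely that $|G(x)|\le\eps|x|^2$ on $\cV$. Assume from
now on that all these likely events occur.

\emph{The residuals vanish.} Let $q$ be equivalent to $p$. Change gauge so that each
coordinate $x^l$ of $i\mapsto Y_{a(i)}$ lies in $\cV$. Let $(R_b,F_b)$ be the least
squares fit of $(Z_{a(i)},Y_{a(i)})$ by a linear function of $u_i$, with weights
$w_{ib}$. Let $\Theta_b$ be its strain, and let $y_b,\zeta_b$ be the residuals of $b$
itself in this frame. At each $b$, the residuals $y_{ib}$ and $\zeta_{ib}$ are
orthogonal to the linear functions of $u_i$. In particular the field
$\zeta=(\zeta_{ib})$ has $\Pi\zeta=\zeta$. By \eqref{eq:X}, the edge equations read
\[
u_i\cdot(\Theta_bu_b+\zeta_b)+(u_b\cdot\zeta_{ib}+y_b\cdot y_{ib})=0.
\]
The two summands are orthogonal as functions of $i$. Hence
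\begin{equation}\label{eq:edge}
\Theta_bu_b+\zeta_b=0,\qquad(L\zeta)_{ib}=-y_b\cdot y_{ib}.
\end{equation}
The equations $X_{vv}=0$ now read
\[
u_b^t\Theta_bu_b=|y_b|^2,\qquad u_i^t\Theta_bu_i=-2u_i\cdot\zeta_{ib}-|y_{ib}|^2.
\]
Summing the second gives $w_b\tr(\Sigma_b\Theta_b)=-\sum_iw_{ib}|y_{ib}|^2$.

Put $\mathcal A=\sum_l|x^l|^2=\sum w_{ib}|y_{ib}|^2$ and
$\mathcal B=\sum_bw_b|y_b|^2$. Pair \eqref{eq:eta} with $\Theta_b$ and sum over $b$.
We obtain
\[
\mathcal A+\tfrac12\mathcal B\le\ip\xi\zeta-\sum w_{ib}\eta_{ib}|y_{ib}|^2
=\ip\xi{\zeta-\beta}+\sum_lG(x^l).
\]
We have $\|L\zeta\|_1\le\mathcal A+\mathcal B$ by \eqref{eq:edge}, and
$\|L\beta\|_1\le C\|\beta\|_1\le C\mathcal A$. By \eqref{eq:class}, the right side is
therefore at most $C\eps(\mathcal A+\mathcal B)$, with $C$ independent of $\eps$. For
small $\eps$ this forces $\mathcal A=\mathcal B=0$.

So $Y$ vanishes on the labels and on $S$, and every $F_b$ is zero. Now $\zeta\in\cT_0$
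and $L\zeta=0$, so $\zeta=0$ by \eqref{eq:coercive}. Since $|\cdot|$ is a norm on
$\cV$, the map $i\mapsto Z_{a(i)}$ is a linear function of $u_i$. Hence all the frames
coincide. By \eqref{eq:X} and \eqref{eq:edge}, $X_{ab}=0$ for every label $a$ and
every $b\in S$, adjacent or not.

\emph{Conclusion.} Let $A^+$ and $S^+$ consist of the labels and the nodes with
$s_v>0$. Since $\Sigma_b$ and $\Sigma_i^\kappa$ are nonsingular, each node has $r$
neighbors in $A^+$ and each label has $r$ neighbors in $S^+$. On $A^+\cup S^+$ the map
$q$ is an affine image of $p$, with linear part $M$ say, and it preserves all distances
between $A^+$ and $S^+$. Taking differences of the squared distances gives
\[
(p(a)-p(a'))^t(M^tM-I)(p(b)-p(b'))=0\qquad(a,a'\in A^+,\ b,b'\in S^+).
\]
Both sets span $\RR^d$ affinely, so $M^tM=I$. Trilateration extends this isometry to
the remaining labels and nodes.
\end{proof}

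\section{Linked cliques}\label{sec:cliques}

We now turn to merging cliques. They may be joined by too few edges per vertex for
Proposition~\ref{prop:dense} to help. We will combine the edge equations in groups of
a large constant size $g$, using the determinantal weights of volume
sampling~\cite{DW}.

\begin{lemma}\label{lem:group}
Let $v_1,\dots,v_g\in\RR^r$ be independent, with $|v_e|^2\le2r^3$ and
$\EE v_ev_e^t=I$. Let $|u|^2\le r^3$. Put
\[
M=\frac1g\sum_ev_ev_e^t,\qquad\xi_e=\bigl(v_ev_e^t\adj M-(\det M)I\bigr)u.
\]
Let $J$ be the orthogonal projection of $\RR^g$ onto $\{(v_e\cdot z)_e:z\in\RR^r\}$.
For $x\in(\RR^r)^g$ write $vx=(v_e\cdot x_e)_e$. There is $C_0$, depending only on $d$,
such that whenever $\sum_ex_e=0$:
\begin{enumerate}
\item $\sum_e\xi_e=0$, and $\EE\xi_e=0$ for each $e$;
\item $(\sum_e\xi_e\cdot x_e)^2\le C_0\,g\det M\,|J(vx)|^2$;
\item $\EE|J(vx)|^2\le(C_0/g)|x|^2$ for fixed $x$;
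\item for large $g$, $\EE\det M\ge\frac12$, and
$\EE|(\det M)(I-J)(vx)|^2\ge c|x|^2$ for fixed $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $g$. The sum in (1) vanishes because
$M\adj M=(\det M)I$. Put $M_e=M-v_ev_e^t/g$. Then $v_e^t\adj M=v_e^t\adj M_e$, so
$\EE\,v_ev_e^t\adj M=\EE\adj M_e$. A minor of $M_e$ is an affine function of each
rank one summand. So $\EE\adj M_e$ depends only on second moments, and is the same for
all $e$. The $\EE\xi_e$ are thus equal, and hence zero.

For (2), the sum is the inner product of $vx$ with $(v_e\cdot(\adj M)u)_e$. The latter
vector lies in the range of $J$ and has squared length $g\det M\cdot u^t(\adj M)u$.

The matrix $M$ is bounded and $\EE\|M-I\|^2\le C/g$. So $\EE\det M\to1$, and
$M\succeq I/2$ except with probability $C/g$. When $M\succeq I/2$,
\[
|J(vx)|^2=\frac1gz^tM^{-1}z\le\frac2g|z|^2,\qquad
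z=\sum_ev_ev_e^tx_e=\sum_e(v_ev_e^t-I)x_e.
\]
Since $\EE|z|^2\le C|x|^2$, and always $|vx|\le C|x|$, we get (3). Finally
$\EE|vx|^2=|x|^2$. So the second expectation in (4) is at least
$4^{-r}(1-C/g)|x|^2$.
\end{proof}

Fix a constant $g\ge2$ for which (4) holds and $C_0^2/g\le1/16$. Put
$\eps_0=1/(640g^2h^2)$.

\begin{definition}
Consider a family of cliques and a set $A$ of vertices, called \emph{pins}. A
\emph{link} is a pair $(a,W)$ of a pin and a clique of the family, of one of two kinds.
Either $a\in W$, or the link comes with a neighbor $b\in W$ of $a$, called its
\emph{probe}. In a \emph{system of links} the pairs are distinct, and the probes are
distinct and lie outside $A$.
\end{definition}

\begin{proposition}\label{prop:cliques}
Let a graph on a subset of $V$ have a family of $N$ cliques, each with at least $r$
vertices, where $1\le N\le n^r$. Suppose there is a system of at least $kN$ links
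satisfying one of the following.
\begin{enumerate}
\item[(i)] Every pin has at least two links, and at most one of them has a probe.
\item[(ii)] Every link has a probe, and $|A|$ is at most $\eps_0$ times the number of
links.
\end{enumerate}
Then there are two distinct cliques of the family whose union is likely to be forced.
\end{proposition}

\begin{proof}
\emph{The hypergraph.} In case (i), keep a pin with all its links if it is a first
representative and its probe, if any, is a second one. In case (ii), keep a link if its
pin and probe are first and second representatives, and drop pins without links. For
some choice of representatives a fraction $h^{-2}$ of the links survives. The pins and
the probes are now separated.

Put $K=\lfloor k/h^2\rfloor$, so that $\ell\ge KN$ links remain. Split the links of each
clique into as few batches of size at most $K$ as possible. These batches are the
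nodes, and there are at most $\ell/K+N\le2\ell/K$ of them. Let $h_a$ be the set of
nodes containing a link of $a$. By Remark~\ref{rem:dense},
Proposition~\ref{prop:spread} applies, with $m=1$ in case (i) and $m=40g^2$ in case
(ii). Since $\cE\ne0$, some $h_a$ has two nodes in $S$, and they belong to distinct
cliques. Give each node the frame of its clique. By Lemma~\ref{lem:clique}, it is
enough to show that these frames are likely to agree on $S$ for every equivalent $q$.

\emph{The network.} Each joint will have a label in $A$ and $g$ edges of equal weight.
In case (i), take a label $a$ and a pair of distinct nodes $\nu,\nu'\in h_a\cap S$. At
least one of them, say $\nu'$, has a clique containing $a$ through a link with no
probe. Make a joint with one edge to $\nu$ and $g-1$ edges to $\nu'$. Its weight is the
sum of $t\pi(\nu)\pi(\nu')$ over the pieces $(t,\pi)$ with label $a$. In case (ii),
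take a piece $(t,\pi)$ and a sequence of distinct nodes $\nu_1,\dots,\nu_g$. Make a
joint with the label of the piece, an edge to each $\nu_j$, and weight
$t\prod_j\pi(\nu_j)$. Omit joints of weight zero. From now on $i$ denotes a joint and
$t_i$ its weight.

For $f\colon S\to\RR^r$, let $f_i$ be the mean of $f_\nu$ over the edges at $i$. The
joints with label $a$ contribute between $\frac12\cE_a(f)$ and $g\cE_a(f)$ to
\[
|f|^2:=\sum_ew_e|f_\nu-f_i|^2.
\]
Indeed, in case (i) the factor is exactly $1-1/g$. In case (ii) the upper bound is
immediate. For the lower bound, a joint contributes at least
$\frac12t_i|f_{\nu_1}-f_{\nu_2}|^2$. Given $\nu_1\ne\nu_2$, further independent samples
from $\pi$ give $g$ distinct nodes with probability at least $1-20g^2/m=\frac12$.

Let $\cV$ be the space of centered $f$ with this norm. Property (3) of
Proposition~\ref{prop:spread} gives hypothesis (a) of Lemma~\ref{lem:noise} with $s=1$.
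Expose the pins. As with \eqref{eq:korn}, it is likely that
\begin{equation}\label{eq:korn2}
\sum_ew_e\bigl((f_\nu-f_i)\cdot u_i\bigr)^2\ge\tfrac12|f|^2\qquad(f\in\cV).
\end{equation}
Fix such positions. Let $\Pi$ subtract from a field its mean at each joint. A field
$\tau\in\cT_0$ has the form $\tau_e=(R_i-R_\nu)u_i$, where $R$ is centered and $R_i$ is
its mean at $i$. Applying \eqref{eq:korn2} and (a) to the rows of $R$ gives
\begin{equation}\label{eq:flat}
|\tau_e|\le C|\tau|/\sqrt K\qquad(\tau\in\cT_0).
\end{equation}

\emph{The random field.} Each edge $e$ comes from a link. If this link has a probe $b$,
put $v_e=\rho_b^{1/2}u_b$, with $\rho_b$ chosen by Lemma~\ref{lem:reweight} so that
$\EE v_ev_e^t=I$. Otherwise let $v_e$ be $\sqrt r$ times a fresh uniformly random
coordinate vector. We call these the \emph{test vectors}. Several edges may use the
same one, but different test vectors are independent, and each joint uses $g$
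different ones. Let $E_j$ consist of all edges at joints that use the $j$th test
vector. By property (1) of Proposition~\ref{prop:spread}, $E_j$ has weight at most
$g^2$. Each edge lies in $g$ of these sets.

Give the test vectors independent uniform colors in $\{1,2\}$. Let $\theta_i$ be $1$ if
the test vectors at $i$ all have the same color, and $0$ otherwise. Define $M_i,J_i$ as
in Lemma~\ref{lem:group}, and put $\chi_i=\theta_i\det M_i$. On the edges at $i$, let
$\xi$ be $\theta_i$ times the vectors of that lemma, with $u=u_i$, and put
\[
L\zeta=\chi_i(I-J_i)(v\zeta).
\]
Then $\xi=\Pi\xi$ and $L=L\Pi$. Let $L^\kappa$ be the part of $L$ at joints whose test
vectors all have color $\kappa$.

By Lemma~\ref{lem:group}(4), \eqref{eq:flat} and Lemma~\ref{lem:forms}, it is likely
that $|L^\kappa\tau|\ge c|\tau|$ on $\cT_0$. By \eqref{eq:flat}, hypothesis (d) holds
with $\tau^e=0$. Given the colors and the test vectors of color $\kappa$, the part of
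$\xi$ at joints of the other color satisfies (c). So, as before, the conclusion of
Lemma~\ref{lem:noise} is likely to hold for $\xi$ and $L$.

Write $\nabla_if=(f_\nu-f_i)_{e\ni i}$, and consider the quadratic form
\[
G(f)=\sum_it_i\Bigl(\frac{\chi_i}2\sum_{e\ni i}\bigl((f_\nu-f_i)\cdot u_i\bigr)^2
-C_0\theta_i|J_i(v\nabla_if)|^2\Bigr).
\]
By \eqref{eq:korn2} and Lemma~\ref{lem:group},
$\EE G(f)\ge2^{1-g}(\frac18-\frac1{16})|f|^2$. Changing the $j$th test vector and its
color changes $G(f)$ by at most $C\sum_{e\in E_j}w_e|f_\nu-f_i|^2\le C|f|^2/K$. By
Lemma~\ref{lem:forms}, it is likely that $G(f)\ge c|f|^2$ on $\cV$. Assume that all
these likely events occur.

\emph{The frames agree.} Let $q$ be equivalent to $p$. Change gauge so that the rows of
$\nu\mapsto F_\nu$ are elements $x^l$ of $\cV$. The frames have no strain, and each
vertex of a clique has zero residuals in the frame of that clique. So \eqref{eq:X}
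gives, for links of both kinds,
\[
v_e\cdot\zeta_e=0,\qquad2u_i\cdot\zeta_e=-|y_e|^2.
\]
Hence $L\zeta=0$, and at each joint
\[
\sum_{e\ni i}\xi_e\cdot\zeta_e=\frac{\chi_i}2\sum_{e\ni i}|y_e|^2
=\frac{\chi_i}2\Bigl(g|y_i^0|^2+\sum_{e\ni i}|(F_\nu-F_i)u_i|^2\Bigr).
\]
Lemma~\ref{lem:group}(2), applied to each row, and the arithmetic-geometric mean
inequality give
\[
\sum_{e\ni i}\xi_e\cdot\beta_e\le\frac{g\chi_i}4|y_i^0|^2
+C_0\theta_i\sum_l|J_i(v\nabla_ix^l)|^2.
\]
Put $\mathcal A=\sum_l|x^l|^2$ and $\mathcal B=\sum_it_i\chi_i|y_i^0|^2$. Subtracting
and summing over the joints,
\[
\ip\xi{\zeta-\beta}\ge\sum_lG(x^l)+\frac g4\mathcal B\ge c(\mathcal A+\mathcal B).
\]
By \eqref{eq:class}, the left side is at most $\eps(\mathcal A+\|L\beta\|_1)$. The
factor $\chi_i$ in $L$ ensures that $\|L\beta\|_1\le C(\mathcal A+\mathcal B)$. So
$\mathcal A=\mathcal B=0$ if $\eps$ is small, and every $F_\nu$ is zero. Now
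$\zeta\in\cT$ and $L\zeta=0$, so $\Pi\zeta=0$. By \eqref{eq:korn2}, all the $R_\nu$ are
equal.
\end{proof}

\section{Connectivity}\label{sec:conn}

We can now prove the two theorems. The use of maximal cliques, and the removal of
vertices whose neighbors form a clique, follow~\cite{LY} and~\cite{Vil}.

\begin{proposition}\label{prop:step}
Let $\Gamma$ be a $k$-connected graph on a subset of $V$. If $\Gamma$ is not complete,
then there is a nonadjacent pair of its vertices that is likely to be forced.
\end{proposition}

\begin{proof}
It is enough to find a set that is not a clique and is likely to be forced. The union
of two distinct maximal cliques is never a clique. If two maximal cliques share $r$
vertices, their union is forced by trilateration. So assume that any two share at most
$d$ vertices. Then a vertex outside a maximal clique has at most $d$ neighbors in it,
and there are at most $n^r$ maximal cliques with $r$ or more vertices.

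Suppose that the neighbors of some vertex $v$ form a clique. Then $\Gamma-v$ is not
complete, since otherwise it would be a maximal clique containing $k$ neighbors of $v$.
Every set that separates $\Gamma-v$ also separates $\Gamma$, so $\Gamma-v$ is
$k$-connected. We can use a pair supplied by $\Gamma-v$, with no loss in probability.
By induction we may therefore assume that there is no such $v$.

Let $\Gamma$ have $n'$ vertices, and put $\eps=\eps_0/(8d)$. Choose $c_1$ so that
Proposition~\ref{prop:dense}, applied with average degree $\eps k$, gives a set of at
least $c_1k$ vertices. A \emph{body} is a maximal clique with at least $c_1k$ vertices,
and a \emph{bar} is an edge that lies in no body. Call a vertex \emph{free},
\emph{ordinary} or \emph{shared} if it lies in no body, one body or several bodies.

Suppose that at least $\eps n'$ vertices are free. Then the bars form a graph of
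average degree at least $\eps k$. Proposition~\ref{prop:dense} gives a set of at least
$c_1k$ vertices that contains a bar. Such a set is not a clique, so we are done. We may
thus assume that fewer than $\eps n'$ vertices are free. In particular the number $N$
of bodies is positive.

If there are at least $\eps c_1kN$ incidences between shared vertices and bodies, use
them as links in Proposition~\ref{prop:cliques}(i). Otherwise let $\ell\ge c_1kN$ be the
total size of the bodies. Then $\ell\le n'+\eps\ell$, so $\ell\le2n'$. It follows that
$N\le2n'/(c_1k)$, and that at most $\eps n'$ vertices are shared.

Take a maximal matching among the bars with two ordinary ends. Suppose it has at least
$\eps n'$ edges. For each such edge $ab$, make $a$ a pin, linked to its own body and,
with probe $b$, to the body of $b$. These bodies differ because $ab$ is a bar. There
are at least $\eps c_1kN$ links, and Proposition~\ref{prop:cliques}(i) applies.

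Otherwise let $A$ consist of the free, shared and matched vertices, so that
$|A|\le4\eps n'$. Each $b\notin A$ lies in a unique body $W$. It has a neighbor
$a\notin W$, since its neighbors do not form a clique. The edge $ab$ is a bar, so
$a\in A$ by the maximality of the matching. At most $d$ vertices $b$ give the same pair
$(a,W)$. Keeping one for each pair, we get a system of at least
$n'/(2d)\ge c_1kN/(4d)$ links with probes. Since $|A|\le\eps_0n'/(2d)$,
Proposition~\ref{prop:cliques}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $\Gamma$, and repeatedly add as an edge the pair given by
Proposition~\ref{prop:step}, until the graph is complete. This sequence of graphs
depends on $p$ only through the cells. It has fewer than $n^2$ steps, so it is likely
that every added pair is forced in the preceding graph. Adding a forced pair does not
change the set of equivalent maps $q$. Hence $(\Gamma,p)$ is likely to be universally
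rigid. The bound is the same for all choices of cells, so it also holds
unconditionally.
\end{proof}

The examples for Theorem~\ref{thm:sharp} build on the flexes of complete bipartite
frameworks studied by Connelly and Gortler~\cite{CG}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\lceil\sqrt n\,\rceil$ disjoint copies of $K_{k,k}$, and make the remaining
vertices a clique. In each copy, with sides $A$ and $B$, join each $a\in A$ to a vertex
$a'$ of the clique. Use each vertex of the clique at most once. After the deletion of
fewer than $k$ vertices, each copy is still connected and still attached to the clique.
So this graph $\Gamma$ is $k$-connected.

In this proof we use a different normalization. By Lemma~\ref{lem:iso} and general
position, there is $T$ such that the unit vectors $u_x=T(1,x)/|T(1,x)|$ satisfy
$\frac1n\sum u_xu_x^t=I/r$. Partition the unit sphere into a bounded number of regions
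of small constant diameter $\eta$. For a suitable constant $c'$, the regions containing
at least $c'n$ of the $u_x$ together contain three quarters of them. Choose such a
region $U_1$ and a unit vector $e_1\in U_1$. By Markov's inequality, at least a third
of the $u_x$ have $(u_x\cdot e_1)^2\le\frac34$. One of these, $e_2$, lies in such a
region $U_2$. Choose $z$ with $z\cdot e_1=0$, $z\cdot e_2=1$ and $|z|\le2$.

Call a copy \emph{bad} if $A$ is placed in $U_1$, while $B$ and the vertices $a'$ are
placed in $U_2$. Expose the copies, with their vertices $a'$, one at a time. This uses
only $o(n)$ points. So each copy is bad with conditional probability at least
$(c'/2)^{3k}$, which is at least $n^{-1/4}$ for small $c$. The probability that no copy
is bad is at most $\exp(-n^{1/4})$.

Given a bad copy, put $Z_v=0$ and $Y_v=0$ outside $A\cup B$, and
\begin{align*}
Z_a&=(u_a\cdot u_{a'})u_{a'}-u_a,&Y_a&=(z\cdot u_a)z-Z_a&&(a\in A),\\
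Z_b&=-(z\cdot u_b)z,&Y_b&=u_b&&(b\in B).
\end{align*}
Then $X_{vw}=u_v\cdot Z_w+Z_v\cdot u_w+Y_v\cdot Y_w$ vanishes on every edge. Also
$X_{aa}\le-\frac14+O(\eta)$ and $X_{bb}=-1+O(\eta)$, and both are negative for small
$\eta$. For each $v\in A\cup B$, append to $Y$ a new coordinate, nonzero only at $v$,
that makes $X_{vv}=0$.

Multiply $(u_v,Z_v,Y_v)$ by $|T(1,p(v))|$, and denote the results by hats. The new
coordinates ensure that $|\sum\lambda_v\hat Z_v|$ is at most a fixed multiple of
$|\sum\lambda_v\hat Y_v|$, for all $\lambda\in\RR^V$. If $\sum\lambda_v=0$, then
$|\sum\lambda_v\hat u_v|$ is at most a fixed multiple of $|\sum\lambda_vp(v)|$. So for
small $t>0$,
\[
\Bigl|\sum\lambda_vp(v)\Bigr|^2+t\,\lambda^t\hat X\lambda\ge0
\qquad\text{whenever }\sum\lambda_v=0.
\]
This is Schoenberg's criterion~\cite{Sch} for the numbers
$|p(v)-p(w)|^2-2t\hat X_{vw}$ to be the squared distances of a map $q$ into Euclidean
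space. That map is equivalent to $p$. An affine relation $\lambda$ between one vertex
of $B$ and $r$ vertices of the clique has $\lambda^t\hat X\lambda>0$. Thus
$\hat X\ne0$, and $(\Gamma,p)$ is not universally rigid.
\end{proof}

\begin{remark}
General position cannot be omitted from Theorem~\ref{thm:main} when $d\ge2$. Suppose
that all but two points of $P$ lie in a hyperplane. Unless those two are adjacent,
reflecting one of them gives an equivalent framework with different distances.
\end{remark}

\section{Applications}

\subsection{Localization and registration}
Given the edge lengths of $(\Gamma,p)$, consider the positive semidefinite matrices $H$
with zero row sums and
\[
H_{vv}-2H_{vw}+H_{ww}=|p(v)-p(w)|^2\qquad\text{for every edge }vw.
\]
When $(\Gamma,p)$ is universally rigid, the only such matrix is the Gram matrix of $p$
about its centroid. So in the setting of Theorem~\ref{thm:main} this feasibility
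problem determines $p$ up to congruence, with no objective function or weights to
choose. The statement is about exact data. We have not studied noise, or the dependence
of the constants on $d$.

The same applies to the Euclidean registration of overlapping scans discussed
in~\cite{GGLT}, with two points adjacent when they share a scan. The affine method
there gains nothing from a scan of at most $d+1$ points in general position.
Theorem~\ref{thm:main} allows scans of any size.

\subsection{Random points}
Suppose that the $p(v)$ are independent samples from a law that gives measure zero to
every hyperplane. More generally, suppose that they are exchangeable and almost surely
in general position. Given the set of points, the placement is uniform. So a
$k$-connected graph gives a universally rigid framework with probability at least
$1-n^Ce^{-ck}$, with constants that do not depend on the law. By
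Theorem~\ref{thm:sharp}, the order $\log n$ cannot be improved for any such law.

\subsection{Random measurements}
Now fix an arbitrary configuration in general position. One may take any sufficiently
connected design of measurements and relabel it at random. With high probability this
gives a universally rigid framework, using as few as $O(n\log n)$ distances and no
incoherence assumption. The same holds for every random graph model that is invariant
under relabeling and is $C\log n$-connected with high probability, for a large enough
$C$. The graph must be chosen independently of the positions, so this does not cover
the geometric graphs of~\cite{JM}.

\appendix

\section{Matrix concentration}

We use the bounded differences inequality in the following form, due to
Tropp~\cite[Corollary 7.5]{Tropp}.

\begin{lemma}\label{lem:tropp}
Let $H$ be a symmetric $D\times D$ matrix that is a function of independent variables.
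Suppose that changing the $j$th variable always changes $H$ by a matrix whose square is
at most a fixed positive semidefinite matrix $H_j$. Then
\[
\Pr\bigl(\|H-\EE H\|\ge t\bigr)\le2D\exp\Bigl(-\frac{t^2}{8\|\sum_jH_j\|}\Bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:forms}
Let $G$ be a quadratic form on a Euclidean space of dimension at most $n^C$, depending
on independent variables. Suppose that changing the $j$th variable changes $G(x)$ by at
most $G_j(x)$. Here the $G_j$ are fixed positive semidefinite forms with
$G_j(x)\le C|x|^2/K$ and $\sum_jG_j(x)\le C|x|^2$, where $K\ge ck$. Then, for any
constant $\eps>0$, it is likely that $|G(x)-\EE G(x)|\le\eps|x|^2$ for all $x$.
\end{lemma}

\begin{proof}
A symmetric matrix between $-G_j$ and $G_j$ has the form $G_j^{1/2}MG_j^{1/2}$ with
$\|M\|\le1$. Its square is at most $\|G_j\|G_j$. Apply Lemma~\ref{lem:tropp} with
$H_j=(C/K)G_j$.
\end{proof}

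\section{Isotropic position}\label{app:iso}

The next lemma is known, in several forms~\cite{Tyler,Barthe,Forster}. We include the
short proof.

\begin{lemma}\label{lem:iso}
Consider a finite family of nonzero vectors $z\in\RR^D$. Suppose that, for $0<j<D$,
every $j$-dimensional subspace contains less than a fraction $j/D$ of them. Then there
is an invertible $M$ such that the mean of $(Mz)(Mz)^t/|Mz|^2$ is $I/D$.
\end{lemma}

\begin{proof}
The conclusion says that $M$ is a critical point of the mean of $\log|Mz|$, subject to
$\det M=1$. It suffices to show that this function tends to infinity with $M$. Take a
sequence of matrices tending to infinity, with singular values
$e^{\sigma_1}\ge\dots\ge e^{\sigma_D}$. Pass to a subsequence along which the right
singular vectors converge to a basis. If the first nonzero coordinate of $z$ in this
basis has index $i(z)$, then $\log|Mz|\ge\sigma_{i(z)}-O(1)$. Let $\phi_i$ be the
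fraction of vectors with $i(z)>i$. For $0<i<D$ it is less than $(D-i)/D$. Since
$\sum\sigma_i=0$, the mean of $\sigma_{i(z)}$ equals
$\sum_{i<D}(\sigma_i-\sigma_{i+1})((D-i)/D-\phi_i)$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Regard $z_x=(1,x)(1,x)^t$ as a vector in the space of symmetric matrices, which has
dimension at most $r^2$. For a nonzero subspace $U$, let $n_U$ be the number of $z_x$
in $U$. Choose $U$ maximizing $n_U/\dim U$, and minimal subject to this. Then
$n_U/\dim U\ge n/r^2$, and Lemma~\ref{lem:iso} gives a map $M$ on $U$ for the $z_x$ that
lie in $U$. Put $s_x=|Mz_x|^{-1/2}$ for these $x$, and $s_x=0$ for the others.

At least $r$ of the $s_x$ are positive. By general position $\sum s_x^2z_x$ is
nonsingular, so we can choose $T$ with $\frac1n\sum u_xu_x^t=I$. Each $Q\in\cQ$ is
given by $Q(x)=\lambda\cdot Mz_x/|Mz_x|$ when $z_x\in U$, for some $\lambda\in U$, and
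is zero at the other points. Therefore
\[
\|Q\|^2=\frac{n_U}{n\dim U}|\lambda|^2\ge\frac{|\lambda|^2}{r^2}\ge\frac{\max Q^2}{r^2}.
\]
For $Q(x)=|u_x|^2$ we have $\|Q\|^2\le\bar Q\max Q=r\max Q$, and so $\max Q\le r^3$.
\end{proof}

\end{document}
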